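# A short proof of the limits of execution bounded chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chemical reaction network (CRN) changes a multiset of molecules by rules such as $A+B\to C$. It decides a predicate $\phi:\mathbb N^d\to\{0,1\}$ of its initial counts by having its molecules settle on a common vote. Doty and Heckmann proved that $\phi$ must be *eventually constant* if all species vote, no configuration admits infinitely many reactions, and large inputs cannot shrink to stable configurations of bounded size. Their argument combines the semilinearity theorem for stable computation, a geometric analysis of semilinear sets, and a variant of Farkas' Lemma.

We give a short proof whose only outside ingredient is Dickson's Lemma. It allows an arbitrary initial context and arbitrary reactions. It also yields a stronger conclusion, which is best possible: $\phi$ is a Boolean combination of conditions $x_i\ge c$.

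## 1 Introduction

Chemical reaction networks describe computation by molecules in a well-mixed solution. They include the *population protocols* [1], whose reactions turn two molecules into two molecules. For example, take the single reaction

$$X_1+X_2\to 2X_1,$$

with $X_1$ voting yes and $X_2$ voting no. The molecules eventually agree on whether any $X_1$ was present at the start. This network is *execution bounded*: it runs out of reactions regardless of the order in which they occur.

In general, CRNs stably decide exactly the semilinear predicates [1, 2]. Doty and Heckmann [8] asked how much of this power execution bounded networks retain. They gave constructions showing that a leader preserves all of it. Their main negative result, the subject of this paper, is that a *non-collapsing, all-voting, entirely execution bounded* network decides only predicates that are constant once all input counts are large.

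We keep the idea behind their proof. Suppose that one more input molecule changes the correct answer. Add that molecule after the network has stopped. Every molecule present must then be replaced by molecules with the opposite vote, which takes many reactions. But the total number of reactions is at most linear in the size of the input, so this cannot happen at regular intervals.

The difficulty is to obtain regular intervals. A predicate that changed value only at powers of two would force just $1+2+4+\dots+n=O(n)$ reactions, which is no contradiction. To exclude such behavior, the proof in [8] invokes the semilinearity theorem [2] and writes the predicate in terms of threshold and mod sets [9]. It then goes through a case analysis of polyhedral regions, recession cones and periodic sets. The linear bound comes from a potential function [6], obtained from a variant of Farkas' Lemma.

We get regular intervals from the network itself. We run two copies whose inputs differ by one molecule and whose answers disagree, and we pump both copies by the same vector, so that they disagree forever. The pumping of a single copy is due to Angluin, Aspnes, Eisenstat and Ruppert [2], and our version follows Czerner, Esparza and Leroux [5, Section 4]. Applying it to two copies at once removes the need for semilinearity and for all of the geometry.

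Section 2 recalls the model, and Section 3 derives the linear bound from Dickson's Lemma. Section 4 proves the main theorem (Theorem 4.5). Section 5, which is not needed for that proof, shows that its conclusion cannot be improved.

## 2 Preliminaries

The model is that of [8].

### 2.1 Notation

We regard a vector $\mathbf c\in\mathbb N^\Lambda$ as a multiset over the finite set $\Lambda$, and identify $X\in\Lambda$ with its unit vector. The *size* $\|\mathbf c\|$ is the sum of the coordinates. The order $\le$ is coordinatewise, and $\min(\mathbf c,m)$ is $\mathbf c$ with every coordinate capped at $m$.

**Lemma 2.1 (Dickson's Lemma [7]).** *Every infinite sequence in $\mathbb N^t$ has an infinite nondecreasing subsequence. In particular, every subset of $\mathbb N^t$ has finitely many minimal elements.*

### 2.2 Chemical reaction networks

A *CRN* consists of a finite set $\Lambda$ of *species* and a finite set $R$ of *reactions*. A reaction is a pair $(\mathbf r,\mathbf p)$ of distinct vectors in $\mathbb N^\Lambda$, its *reactants* and *products*. It is *applicable* to a *configuration* $\mathbf c\in\mathbb N^\Lambda$ if $\mathbf r\le\mathbf c$, and it then leads to $\mathbf c-\mathbf r+\mathbf p$. A configuration with no applicable reaction is *terminal*.

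An *execution* is a finite or infinite sequence of such steps. We write $\mathbf c\Rightarrow\mathbf d$ if a finite, possibly empty, execution leads from $\mathbf c$ to $\mathbf d$. Executions are *additive*: the same reactions then give $\mathbf c+\mathbf e\Rightarrow\mathbf d+\mathbf e$ for every $\mathbf e\in\mathbb N^\Lambda$.

The *stoichiometric matrix* $\mathbf M$ has a column $\mathbf p-\mathbf r$ for each reaction. Throughout, $k\ge1$ is an integer with $\|\mathbf r\|\le k$ for all reactions.

### 2.3 Stable computation with CRNs

A *chemical reaction decider* (CRD) is a CRN with a set $\Sigma\subseteq\Lambda$ of *input species*, an *initial context* $\mathbf s\in\mathbb N^{\Lambda\setminus\Sigma}$, and disjoint sets of species voting 0 and 1. The *initial configuration* for the input $\mathbf x\in\mathbb N^\Sigma$ is $\mathbf s+\mathbf x$. The CRD is *leaderless* if $\mathbf s=\mathbf 0$, and *all-voting* if every species votes. We consider only all-voting CRDs.

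A nonempty configuration has *output* $b$ if all its molecules vote $b$. Otherwise the output is undefined. A configuration is *stable* if everything reachable from it has the same output as it does. The CRD *stably decides* $\phi:\mathbb N^\Sigma\to\{0,1\}$ if, for every $\mathbf x$, every configuration reachable from $\mathbf s+\mathbf x$ can reach a stable configuration with output $\phi(\mathbf x)$. (An empty initial configuration is exempt.)

A terminal configuration reaches only itself, which gives the following.

**Observation 2.2.** *If a CRD stably decides $\phi$, then every terminal configuration reachable from $\mathbf s+\mathbf x\neq\mathbf 0$ is stable and has output $\phi(\mathbf x)$.*

A CRD is *non-collapsing* if the least size of a stable configuration reachable from an initial configuration of size $n$ tends to infinity with $n$.

## 3 Execution bounded chemical reaction networks

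**Definition 3.1.** A CRD is *execution bounded* if every execution from an initial configuration is finite. A CRN or CRD is *entirely execution bounded* if every execution from any configuration is finite.

In either case, any execution from an initial configuration can be extended to reach a terminal configuration.

The next bound is known; see [6, 8] and, for vector addition systems with states, [3]. We prove it by the classical argument for Gordan's Lemma.

**Lemma 3.2.** *For every entirely execution bounded CRN there is a constant $K$ such that each execution from a configuration $\mathbf c$ has at most $K\|\mathbf c\|$ reactions.*

*Proof.* Let

$$H=\{(\mathbf c,\mathbf u,\mathbf d)\in\mathbb N^\Lambda\times\mathbb N^R\times\mathbb N^\Lambda \mid \mathbf c+\mathbf M\mathbf u=\mathbf d\}.$$

An execution from $\mathbf c$ to $\mathbf d$ gives an element of $H$, with $\mathbf u$ counting the uses of each reaction.

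Every nonzero element of $H$ has $\mathbf c\ne\mathbf 0$. Otherwise $\mathbf u\ne\mathbf 0$ and $\mathbf M\mathbf u=\mathbf d\ge\mathbf 0$. From a sufficiently large configuration we could then apply all the reactions counted by $\mathbf u$ with no net loss of any species, and repeat this forever.

By Dickson's Lemma, $H\setminus\{\mathbf 0\}$ has finitely many minimal elements. Let $K$ bound $\|\mathbf u\|$ on them. Subtracting a smaller element of $H$ from a larger one leaves an element of $H$, so every element is a sum of these minimal ones. Each summand contributes at least 1 to $\|\mathbf c\|$ and at most $K$ to $\|\mathbf u\|$. Hence $\|\mathbf u\|\le K\|\mathbf c\|$. ∎

## 4 Limitations of execution bounded CRNs

### 4.1 Impossibility of changing the answer at regular intervals

**Definition 4.1.** For $X\in\Sigma$, a nonzero input $\mathbf x$ is an *$X$-flip* of $\phi$ if $\phi(\mathbf x)\ne\phi(\mathbf x+X)$.

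The following lemma is the argument of [8] for majority and parity, with reactions counted directly.

**Lemma 4.2.** *Suppose a non-collapsing, all-voting, entirely execution bounded CRD stably decides $\phi$. If $\mathbf y,\mathbf v\in\mathbb N^\Sigma$ and $\mathbf v(X)\ge1$, then $\mathbf y,\ \mathbf y+\mathbf v,\ \mathbf y+2\mathbf v,\dots$ are not all $X$-flips.*

*Proof.* Suppose they are. Add $X$ and $\mathbf v-X$ alternately, letting the network terminate after each addition. That is, choose terminal configurations $\mathbf c_n,\mathbf d_n$ with

$$\mathbf s+\mathbf y\Rightarrow\mathbf c_0,\qquad \mathbf c_n+X\Rightarrow\mathbf d_n,\qquad \mathbf d_n+(\mathbf v-X)\Rightarrow\mathbf c_{n+1}.$$

By additivity, $\mathbf c_n$ is reachable from $\mathbf s+\mathbf y+n\mathbf v$, and $\mathbf d_n$ from $\mathbf s+\mathbf y+n\mathbf v+X$. By Observation 2.2 they are stable with opposite outputs. Since the CRD is non-collapsing, $\|\mathbf c_n\|\to\infty$.

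All species vote, so no species occurs in both $\mathbf c_n$ and $\mathbf d_n$. A reaction consumes at most $k$ molecules, so the execution $\mathbf c_n+X\Rightarrow\mathbf d_n$ has at least $\|\mathbf c_n\|/k$ reactions.

By additivity again, the executions leading up to $\mathbf c_N$ combine into a single execution from $\mathbf s+\mathbf y+N\mathbf v$. Lemma 3.2 gives

$$\frac1k\sum_{n<N}\|\mathbf c_n\|\ \le\ K\,\|\mathbf s+\mathbf y+N\mathbf v\|\ =\ O(N).$$

This is impossible, because $\|\mathbf c_n\|\to\infty$. ∎

For example, $\mathbf y=\mathbf v=X_1+X_2$ with $X=X_2$ rules out majority, and $\mathbf y=\mathbf v=2X$ rules out parity.

### 4.2 Impossibility of stably deciding anything but counting predicates

We next show that if flips continue indefinitely, then some of them are regularly spaced.

**Lemma 4.3.** *Suppose an all-voting, execution bounded CRD stably decides $\phi$, and $\phi$ has $X$-flips with arbitrarily large counts of $X$. Then there are $\mathbf y,\mathbf v\in\mathbb N^\Sigma$ with $\mathbf v(X)\ge1$ such that $\mathbf y+n\mathbf v$ is an $X$-flip for every $n\in\mathbb N$.*

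*Proof.* By Dickson's Lemma there are $X$-flips $\mathbf x_0\le\mathbf x_1\le\cdots$ whose counts of $X$ strictly increase. Start two copies of the network, one with an extra $X$, and feed both the same increments. That is, choose terminal configurations $\mathbf a_i,\mathbf b_i$ with

$$
\begin{aligned}
\mathbf s+\mathbf x_0&\Rightarrow\mathbf a_0, &\qquad \mathbf a_i+(\mathbf x_{i+1}-\mathbf x_i)&\Rightarrow\mathbf a_{i+1},\\
\mathbf s+\mathbf x_0+X&\Rightarrow\mathbf b_0, &\qquad \mathbf b_i+(\mathbf x_{i+1}-\mathbf x_i)&\Rightarrow\mathbf b_{i+1}.
\end{aligned}
$$

By Dickson's Lemma, the pairs $(\mathbf a_i,\mathbf b_i)$ have an infinite nondecreasing subsequence. From some point of this subsequence on, each coordinate is either constant or at least $k$. Fix two of its indices $i<j$ beyond that point, and put

$$\mathbf y=\mathbf x_i,\qquad \mathbf v=\mathbf x_j-\mathbf x_i,\qquad \mathbf w=\mathbf a_j-\mathbf a_i\ge\mathbf 0.$$

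Note that $\mathbf v(X)\ge1$. Additivity gives $\mathbf s+\mathbf y\Rightarrow\mathbf a_i$ and $\mathbf a_i+\mathbf v\Rightarrow\mathbf a_i+\mathbf w$. Repeating the second execution $n$ times gives

$$\mathbf s+\mathbf y+n\mathbf v\ \Rightarrow\ \mathbf a_i+n\mathbf w.$$

Every species in $\mathbf w$ already has count at least $k$ in $\mathbf a_i$, and no reaction needs more than $k$ copies of a species. So adding $n\mathbf w$ to $\mathbf a_i$ enables no reaction and introduces no new species. Thus $\mathbf a_i+n\mathbf w$ is terminal and has the same output as $\mathbf a_i$. By Observation 2.2,

$$\phi(\mathbf y+n\mathbf v)=\phi(\mathbf y).$$

The same argument for the second copy, with $\mathbf b_j-\mathbf b_i$ in place of $\mathbf w$, gives $\phi(\mathbf y+X+n\mathbf v)=\phi(\mathbf y+X)$. Since $\mathbf y$ is an $X$-flip, so is $\mathbf y+n\mathbf v$. ∎

**Definition 4.4.** A predicate $\phi$ is *eventually constant* if, for some $m$, it is constant on the inputs whose counts are all at least $m$. It is a *counting predicate* if, for some $m\ge1$, we have $\phi(\mathbf x)=\phi(\min(\mathbf x,m))$ for all $\mathbf x$.

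Equivalently, a counting predicate is a Boolean combination of conditions $\mathbf x(X)\ge c$. Every counting predicate is eventually constant. The converse fails, as "$x_1=0$ and $x_2$ is odd" shows.

**Theorem 4.5.** *Every predicate stably decided by a non-collapsing, all-voting, entirely execution bounded CRD is a counting predicate. In particular, it is eventually constant.*

*Proof.* By Lemmas 4.2 and 4.3, there is $m\ge1$ such that, for each $X\in\Sigma$, every $X$-flip has fewer than $m$ copies of $X$. So in any input we can lower each count exceeding $m$ down to $m$, one molecule at a time, without changing the value of the predicate. ∎

The last sentence of the theorem is the main negative result of [8]. The counting form can also be deduced from that result, by moving fixed inputs into the initial context and inducting on $|\Sigma|$. Here it needs no extra step.

The corollaries in [8] follow by the reduction given there, which we include for completeness.

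**Corollary 4.6.** *A non-collapsing, all-voting, leaderless, execution bounded CRD stably decides only counting predicates. In particular, this holds for leaderless, all-voting, execution bounded population protocols.*

*Proof.* Delete the species that never appear in an execution from an initial configuration, and the reactions that mention them. This changes none of those executions.

Since $\mathbf s=\mathbf 0$, a sum of initial configurations is initial. By additivity, every configuration $\mathbf c$ over the remaining species therefore lies below one reachable from an initial configuration. An infinite execution from $\mathbf c$ would thus give one from an initial configuration. So the CRD is now entirely execution bounded, and Theorem 4.5 applies.

Population protocols preserve size, so they are non-collapsing. ∎

## 5 Execution bounded population protocols stably decide all counting predicates

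The counting predicates are also the ones decided by immediate observation protocols [2]. To show that Theorem 4.5 is sharp, we use the well-known tower protocol, in the form given in [4, Section 4.1], with one tower for each input species.

**Theorem 5.1.** *Every counting predicate is stably decided by a leaderless, all-voting, entirely execution bounded population protocol.*

*Proof.* Let $\phi(\mathbf x)=\phi(\min(\mathbf x,m))$. A molecule has a fixed *type* $X\in\Sigma$, a *level* in $\{1,\dots,m\}$, and a *record* $\mathbf z\in\{0,\dots,m\}^\Sigma$. It votes $\phi(\mathbf z)$. The input species $X$ has type $X$, level 1, and the unit vector $X$ as its record.

When two molecules meet, they take two steps:

1. If both have type $X$ and level $h<m$, one moves to level $h+1$ and raises the $X$-entry of its record to at least $h+1$.
2. Both adopt the coordinatewise maximum of their records.

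Meetings that change nothing are not reactions. Levels and record entries are bounded and never decrease, and each reaction increases one of them. So every execution is finite.

From an input $\mathbf x\neq\mathbf 0$, two invariants hold for each type $X$. The occupied levels are $1,\dots,t_X$ for some $t_X\ge0$, because a climbing molecule leaves another behind. Also, $t_X$ is the largest $X$-entry of any record.

In a terminal configuration, no two molecules of one type share a level below $m$, so $t_X=\min(\mathbf x(X),m)$. Moreover, all records agree. Every record is therefore $\min(\mathbf x,m)$, and every molecule votes $\phi(\mathbf x)$. ∎

## 6 Conclusion

Non-collapsing, all-voting, entirely execution bounded CRDs stably decide exactly the counting predicates, with or without an initial context. The limitation comes from two facts: persistent changes of the answer can be pumped to regular intervals, and regularly spaced changes cost more than linearly many reactions.

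Our use of Dickson's Lemma gives no explicit bound on the cap $m$ in Theorem 4.5. We leave open how large the least such $m$ can be in terms of the size of the CRD.
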